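\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Prob}{\mathbb{P}}
\begin{document}

\title{Relative dispersion in intermittent synthetic flows:\\
exact exponents and the limits of the multifractal law}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The scaling exponents of all positive moments of the pair separation are
derived rigorously for an incompressible multiaffine flow whose eddies have
Kolmogorov lifetimes. The spectrum has three branches. The multifractal
prediction, including Richardson's $t^3$ law, is exact above a critical order
and false at every lower order. When the strain and a strong rotation are
driven by the same cascade, the Eulerian exponents are unchanged but
Richardson's law itself fails: the variance grows as $t^{3+3d/2}$, where $d>0$
is the codimension of the H\"older exponent $1/3$.
\end{abstract}

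\maketitle

The rate at which two fluid particles move apart controls turbulent mixing. It
is also the simplest quantity for which one can ask how much of the Lagrangian
statistics is fixed by the Eulerian scaling exponents.

Richardson's law \cite{Richardson} is the expected answer for a self-similar
velocity field. For an intermittent field, several incompatible corrections
have been proposed \cite{GP,CPV,Novikov}. Boffetta, Celani, Crisanti and
Vulpiani \cite{BCCV}, building on Novikov's argument, expressed the dispersion
exponents through the multifractal spectrum and found agreement with
simulations of a synthetic flow. They later remarked that the eddy lifetimes
in that flow do not fluctuate with the velocity, and inferred from a shell
model test that this matters little \cite{BCCV2}. Direct simulations have lent
support to their formula \cite{BS,BLST}, although its relevance is debated
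\cite{BHB}.

Rigorous results are recent. Richardson's law has been proved for a specially
designed deterministic field \cite{HCR} and, at small Kubo number, for a
non-intermittent random field with sweeping \cite{FM}. An intermittent version
of the latter has been studied numerically \cite{Jimenez}. Considera and
Thalabard \cite{CT} have analysed a one dimensional, white in time flow
modulated by a frozen multiplicative chaos. None of these works derives the
spectrum of dispersion exponents of an intermittent incompressible flow with
finite lifetimes.

In this Letter we derive that spectrum, with a complete proof, for a flow of
the type introduced in \cite{BCCV}. The multifractal formula holds if and only
if the order of the moment is at least a critical value. Below this value it is
replaced by two explicit new branches. We also solve a second flow, with the
same longitudinal velocity differences, in which even the $t^3$ law has an
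intermittency correction.

Let $R(t)=|{\bf R}(t)|$ be the separation of a pair, and let the velocity
differences scale as $\langle|\delta v(r)|^s\rangle\sim r^{\zeta_s}$, with
$\zeta_s=\inf_h[sh+3-D(h)]$ \cite{Frisch}. The prediction of \cite{BCCV} is
$\langle R^p(t)\rangle\sim t^{\alpha_p}$, with $\alpha_p$ equal to
\begin{equation}
\alpha_p^{\rm MF}=\inf_h\frac{p+3-D(h)}{1-h}.
\label{MF}
\end{equation}
Equivalently, $\alpha_p^{\rm MF}$ is the root $s$ of $s-\zeta_s=p$. The
Kolmogorov relation $\zeta_3=1$ thus gives $\alpha_2^{\rm MF}=3$.

As in \cite{BCCV}, we work in two dimensions, in the frame moving with one of
the particles. Then $d{\bf R}/dt={\bf v}({\bf R},t)$, with
${\bf v}=(-\partial_y\psi,\partial_x\psi)$. The stream function is a sum of
shells of lifetime $\tau_k=2^{-k}$ and radius $r_k=\tau_k^{3/2}$, each having a
strain mode and a rotation mode:
\begin{gather}
\psi(r,\theta,t)=\frac{r^2}{2}\left\{{\rm Re}\left[A(r,t)e^{2i\theta}\right]
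+B(r,t)\right\},\label{psi}\\
A=a\sum_{k=0}^N\frac{\xi_k(t)Z_k(t)}{\tau_k}F(r/r_k),\qquad
B=b\sum_{k=0}^N\frac{\eta_k(t)Y_k(t)}{\tau_k}F(r/r_k).\nonumber
\end{gather}
The profile $F$ is smooth, equal to $1$ on $[0,1/2]$ and to $0$ on
$[1,\infty)$. The constants $a>0$ and $b\ge0$ are Kubo numbers, that is, ratios
of lifetime to turnover time. Intermittency comes from the sequential cascade
$Z_k=z_1z_2\cdots z_k$ \cite{BBCCV}, with $Z_0=1$.

The processes $z_k$, $\xi_k$ and $\eta_k$ are constant on the intervals
$I=[j\tau_k,(j+1)\tau_k)$, which we call intervals of level $k$. We write
$\xi_I$, $Z_I$, and so on, for the values on $I$. All the $z_I,\xi_I,\eta_I$
are independent. The $\xi_I$ are uniform in the complex unit disc, and the
$\eta_I$ are symmetric signs. The $z_I$ have a common, non-degenerate law with
$\langle z^3\rangle=1$ and $1/2<z_-\le z<2$. The lower bound makes the strain
local in scale:
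\begin{equation}
\sum_{j\le k}\frac{Z_j}{\tau_j}\le C_0\frac{Z_k}{\tau_k},\qquad
C_0=\frac{2z_-}{2z_--1}.
\label{local}
\end{equation}
In \emph{flow I} the cascade $Y$ is an independent copy of $Z$, as in
\cite{BCCV}, and $a,b$ are arbitrary. In \emph{flow II} we take $Y=Z$ and
$b\ge4C_0a$. The initial separation is uniform in the disc $r\le r_N$ and
independent of the flow. Compared with \cite{BCCV}, we have specified the time
dependence (by nested renewals, as also in \cite{FM}), changed the shell ratio
and the radial profile, and renewed the phase of the strain together with its
amplitude.

Below, $C$ and $c$ are positive constants which may depend on the parameters of
the flow and on $p$, but not on $N$ or on the levels. We call
$r_{k+1}\le r\le r_k$ the annulus $k$. Only the shells $j\le k$ act there.
Their sum vanishes at the origin and, by (\ref{local}), has Lipschitz constant
at most $C(Z_k+Y_k)/\tau_k$. In particular
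\begin{equation}
|{\bf v}|\le C\,r\,(Z_k+Y_k)/\tau_k\quad\mbox{in the annulus }k.
\label{speed}
\end{equation}
The longitudinal velocity $v_\parallel=r\,{\rm Im}(Ae^{2i\theta})$ is the same
in the two flows. Given the multipliers, $v_\parallel/(r_k^{1/3}Z_k)$ is
bounded in the annulus $k$, and it has a bounded probability density because of
the term $\xi_{k-1}$. The structure functions of both $v_\parallel$ and
${\bf v}$ therefore have the exponents
\begin{equation}
\zeta_s=\frac s3-\frac23\,\phi(s),\qquad\phi(s)=\log_2\langle z^s\rangle.
\label{zeta}
\end{equation}
The function $\phi$ is strictly convex and vanishes at $0$ and $3$. It has its
minimum at an order $s_*\in(0,3)$, where $h=d\zeta_s/ds=1/3$. We set
\[
d=3-D(1/3)=\zeta_{s_*}-\frac{s_*}{3}>0,\qquad
\omega=1+\phi(2)=2-\frac32\zeta_2.
\]
We assume that the intermittency is not extreme:
\begin{equation}
\phi'(0)>-\tfrac12,\qquad\phi(4)-2\phi(2)<1.
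\label{hyp}
\end{equation}
These conditions say that the typical H\"older exponent is below $2/3$ and that
$2\zeta_2-\zeta_4<2/3$. By convexity they imply $0<\omega<1$ and
$\phi'(2)<\omega/2$.

We can now state the result. Let $T(r)$ be the first time at which $R=r$. From
here on, $f\sim t^\alpha$ means that, for every $\epsilon>0$ and all small $t$,
one has $t^{\alpha+\epsilon}\le f\le t^{\alpha-\epsilon}$ for all sufficiently
large $N$. The same convention applies to powers of $r$.
\emph{In both flows, for every $p>0$,}
\begin{equation}
\langle R^p(t)\rangle\sim t^{\alpha_p},\qquad
\langle T(r)^{-\alpha_p}\rangle\sim r^{-p},\qquad
\alpha_p=\frac32\left(p+\zeta_s-\frac s3\right)=\frac{3p}2-\phi(s).
\label{main}
\end{equation}
\emph{In flow I the order $s=s(p)$ is}
\begin{equation}
s=\begin{cases}
3p/\omega, & p\le p_1=s_*\omega/3,\\
s_*, & p_1\le p\le p_2=s_*-\zeta_{s_*},\\
\mbox{the root of }s-\zeta_s=p,\quad & p\ge p_2.
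\end{cases}
\label{branches}
\end{equation}
\emph{In flow II the first line is the same, and the second holds for all
$p\ge p_1$.}

To compare this with (\ref{MF}), note that $s-\zeta_s=\frac23[s+\phi(s)]$ is
increasing and exceeds $s\omega/3$, by (\ref{hyp}). Hence $0<p_1<p_2<2$. The
third line of (\ref{branches}) is precisely (\ref{MF}). For $p<p_2$ the root of
$s-\zeta_s=p$ is smaller than $s(p)\le s_*$. Since $\phi$ decreases on
$[0,s_*]$, we get $\alpha_p>\alpha_p^{\rm MF}$ for all $p<p_2$. In flow II this
strict inequality holds for every $p\ne p_2$. In particular
\begin{equation}
\langle R^2(t)\rangle\sim t^3\quad\mbox{(flow I)},\qquad
\langle R^2(t)\rangle\sim t^{3+3d/2}\quad\mbox{(flow II)}.
\label{two}
\end{equation}

As an example, let $z^3=1\pm0.65$ with equal probabilities. All the assumptions
hold, and (\ref{zeta}) gives $\zeta_1=0.39$, $\zeta_2=0.72$ and $\zeta_4=1.24$,
the values used in \cite{BCCV}. One finds $s_*=1.43$, $d=0.062$, $p_1=0.44$ and
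$p_2=0.89$. The moments $p=1,\dots,4$ measured in \cite{BCCV} thus all lie on
the multifractal branch. The slope of $\alpha_p$ at the origin, however, is
$1.93$, whereas (\ref{MF}) gives $1.73$. In flow II, $\alpha_2=3.09$.

The following picture, which is not used in the proof, explains the branches.
For self-similar fields, dispersion is known to depend on whether eddies live
for more or less than a turnover time \cite{Sokolov,Chaves}. An intermittent
field contains both cases. Eddies with $h<1/3$ are frozen while the pair
crosses them. This gives (\ref{MF}) if their streamlines are open, and trapping
\cite{Kraichnan} if they are closed. Eddies with $h>1/3$ are renewed many times
and act diffusively. During a time $\tau_m$ the first $m$ multipliers are fixed
and the others are averaged, so that the pair reaches the shell $n$ for which
$Z_m^2\,2^{\omega(n-m)}\simeq1$. The linear branch comes from the borderline
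$h=1/3$.

We shall prove two inequalities. The first is
\begin{equation}
P_{n,m}\equiv\Prob[T(r_n)\le\tau_m]\le Cn^2\,\tau_m^{\alpha_p}\,r_n^{-p}
\qquad(1\le n<N,\ m\ge0).
\label{U}
\end{equation}
The second is that there is $\chi=\chi(p)>0$ such that, for small $\epsilon$,
then small $t$, then large $N$,
\begin{equation}
\Prob\left[R(t)\ge t^{\chi+C\epsilon}\right]\ge t^{\alpha_p-p\chi+C\epsilon}.
\label{L}
\end{equation}
Together they imply (\ref{main}). Summing $r_n^pP_{n,m}$ over the radii
$r_n\ge t^{\alpha_p/p}$, with $\tau_{m+1}<t\le\tau_m$, bounds
$\langle R^p\rangle$ from above up to logarithms. Summing
$\tau_m^{-\alpha_p}P_{n,m}$ over $m$ does the same for
$\langle T^{-\alpha_p}\rangle$; there are only $O(n)$ nonzero terms, because
(\ref{speed}) gives $T(r_n)\ge c4^{-n}$. Both lower bounds follow from
(\ref{L}), since $R(t)\ge r$ implies $T(r)\le t$.

We begin with (\ref{U}) in the diffusive range $m\le n$. Condition on all the
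multipliers. For a dyadic interval $J\subseteq J_0=[0,\tau_m)$ of level at most
$n$, define
\[
\Gamma_J^2=\sum_{I\subseteq J}(Z_I+Y_I)^2,
\]
where $I$ runs over intervals of level at most $n$. Let $\Gamma_{J,k}^2$ be the
part of this sum coming from level $k$. We claim that
\begin{equation}
\Prob[T(r_n)\le\tau_m\,|\,\mbox{multipliers}]\le Cn^2\,\Gamma_{J_0}^4.
\label{quenched}
\end{equation}

Let $S$ be the first time at which the pair reaches the middle of the annulus
$n$. To arrive at $r_n$, it must then move a distance $cr_n$ inside that
annulus. It is therefore enough to bound the displacement of a point $x(t)$
which rests at ${\bf R}(S)$ until time $S$, and then moves with the shells
$k\le n$, smoothly cut off between $r_n$ and $2r_n$. Measure lengths in units
of $r_n$. During an interval $I$ of level $k$, shell $k$ has velocity
$V_I(x)/\tau_k$. The fields $V_I$ are independent and centred, with supremum
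and Lipschitz constant at most $C(Z_I+Y_I)$.

Let $O_J$ be the $L^4$ norm of the diameter of $x(J)$, and let
$\Lambda=\max_JO_J/\Gamma_J$. By (\ref{local}), the shells whose level does not
exceed that of $J$ contribute at most $C\Gamma_J$ to $O_J$. For a higher level
$k$, replace $x(t)$ in each complete interval $I$ by its value at the left end
$t_I$. The terms ${\bf 1}_{\{S\le t_I\}}V_I(x(t_I))$ are martingale
differences. By Burkholder's inequality \cite{Burkholder}, a martingale with
increments bounded by constants $b_j$ has a maximum of $L^4$ norm at most
$C(\sum b_j^2)^{1/2}$. These terms thus contribute at most $C\Gamma_{J,k}$, and
so do the incomplete intervals containing $S$ and $t$. The replacement costs at
most
\[
C\sum_I(Z_I+Y_I)\,O_I\le C\Lambda\sum_I(Z_I+Y_I)\,\Gamma_I
\le C\Lambda\,\Gamma_{J,k}\Gamma_J,
\]
where the sums run over the $I\subset J$ of level $k$. Since
$\sum_k\Gamma_{J,k}\le\sqrt n\,\Gamma_J$ over these levels, we obtain
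\[
\Lambda\le C\sqrt n+C\sqrt n\,\Gamma_{J_0}\Lambda.
\]
This kind of self-consistent bound is familiar from rough path estimates
\cite{Davie}. If $\sqrt n\,\Gamma_{J_0}$ is small, it gives
$\Lambda\le C\sqrt n$, and (\ref{quenched}) follows from Markov's inequality.
Otherwise (\ref{quenched}) is trivial.

To average over the multipliers, write
$\sum_IZ_I^2=Z_m^2\,2^{\omega j}W_j$ for the sum over the $I\subseteq J_0$ of
level $m+j$. Here $W_j$ is Mandelbrot's martingale \cite{KP}. It is independent
of $Z_m$ and has mean one. Splitting $J_0$ in halves gives
\begin{equation}
\langle W_j^2\rangle=\tfrac12+2^{\phi(4)-2\phi(2)-1}\langle W_{j-1}^2\rangle,
\qquad\mbox{so that}\qquad C_W\equiv\sup_j\langle W_j^2\rangle<\infty
\label{W}
\end{equation}
by (\ref{hyp}). The same holds for $Y$. As a probability is at most one, the
right side of (\ref{quenched}) may be replaced by $Cn^2\Gamma_{J_0}^{s_1}$ for
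any $0\le s_1\le4$. Minkowski's and Jensen's inequalities then give
\begin{equation}
P_{n,m}\le Cn^2\,2^{m\phi(s_1)+(n-m)s_1\omega/2}\qquad(m\le n).
\label{U1}
\end{equation}
Take $s_1=\min(s,s_*)$. Then $\phi(s_1)\le\phi(s)$ and $s_1\omega\le3p$, and
(\ref{U1}) implies (\ref{U}).

For $m\ge n$, the variables $Z_n$ and $Y_n$ are constant on $J_0$. By
(\ref{speed}), crossing the annulus $n$ requires $Z_n+Y_n\ge c2^{m-n}$. Hence,
for any fixed $s_2>0$,
\begin{equation}
P_{n,m}\le C\,2^{n\phi(s_2)-(m-n)s_2}\qquad(m\ge n).
\label{U2}
\end{equation}
In flow I take $s_2=\max(s,s_*)$. Again $\phi(s_2)\le\phi(s)$. Moreover
$s_2\ge\alpha_p$, since $\alpha_p=s$ for $p\ge p_2$ and
$\alpha_p\le3p_2/2-\phi(s_*)=s_*$ for $p\le p_2$. This proves (\ref{U}) for
flow I.

In flow II the frozen eddies contain barriers. The values of $B$ on the circles
$r_n$ and $r_{n+1}$ differ by exactly $bZ_n/\tau_n$, while
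$|A|\le aC_0Z_n/\tau_n\le bZ_n/4\tau_n$ on both. On one of the two circles,
therefore, $|\psi|\ge c4^{-n}Z_n$ at every angle. During $J_0$ the field
outside the disc $r\le r_{m+1}$ is steady. Along each excursion of the pair out
of that disc, $\psi$ keeps its initial value, for which
\[
|\psi|\le C4^{-m}Z_m\le C2^{n-m}\,4^{-n}Z_n.
\]
Thus $P_{n,m}=0$ when $m-n$ exceeds a constant. For the remaining $m\ge n$ we
use $P_{n,m}\le P_{n,n}$. This completes the proof of (\ref{U}).

The lower bound is harder, because we must show that a pair escapes from
arbitrarily small scales in a field with memory at every level. We use entropy
production, in the spirit of Nash's work on parabolic equations \cite{Nash}.
The idea is to average over one shell at a time. All the other shells then act
as a given area preserving motion, which cannot undo the spreading.

Fix a level $k>m$, an integer $L\ge3$ and a length $\ell\le r_k/20$. Condition
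on all the variables of the flow except the $\xi_I$ of level $k$ with
$I\subset J_0$. For these intervals, let $f_I$ be the conditional density of
${\bf R}(t_I)$, and let $Z_{\min}$ be the least $Z_I$. Call $I$ \emph{weak} if
$Z_I+Y_I\le\min(c_04^{-L},\ell/r_k)$, where $c_0$ is a small constant.
\emph{There are numbers $\Delta_I\ge0$ such that, for every weak $I$ and every
set $G\subset\{r_{k+L}/2\le r\le0.4r_k\}$ of area $|G|$,}
\begin{equation}
\int_Gf_I\le C\frac{|G|}{\ell^2}
+C\,64^L\left(\frac{\ell}{Z_Ir_k}\right)^2\Delta_I,
\qquad\sum_I\Delta_I\le C\left(L+|\ln Z_{\min}|\right).
\label{spread}
\end{equation}

To prove this we may assume that a weak interval exists. Use units
$r_k=\tau_k=1$ and complex coordinates. Put $\rho=8^{-L/2}$ and
$U=\{\rho/4\le|y|\le0.48\}$. Let $\Phi_\xi$ be the flow map over $I$ when
$\xi_I=\xi$. The density at the end of $I$ is
$f_I^+(y)=\langle f_I(\Phi_\xi^{-1}y)\rangle_\xi$.

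Only the shells $j\le k+L+1$ act where $|x|\ge\rho/8$. For weak $I$ their sum
has Lipschitz constant at most $C4^L(Z_I+Y_I)\le Cc_0$. If $c_0$ is small, a
trajectory through $y\in U$ therefore moves by less than $|y|/100$ during $I$,
and the Jacobian matrices along it stay within $1/100$ of the identity. Along
this trajectory the strain velocity of shell $k$ is $iaZ_I\overline{\xi x}$.
By the variational equation, the derivative of $\xi\mapsto\Phi_\xi^{-1}y$
differs by less than ten percent from the similarity
$\xi\mapsto-iaZ_I\overline{\xi y}$. It follows that the random point
$\Phi_\xi^{-1}y$ has a density which is at most $C/(Z_I\rho)^2$ everywhere, and
at least $c/Z_I^2$ on the disc of radius $\ell_0=aZ_I\rho/8$ about
$\Phi_0^{-1}y$.

Set $M_0=\ell^{-2}$ and $M_1=C_1/(Z_{\min}\rho)^2$. Choose $C_1$ so large that
$M_0\le M_1/4$, and that $f_I^+\le M_1/4$ on $U$ for all weak $I$. Define a
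truncated entropy function by $H(0)=H'(0)=0$, with $H''(v)=1/v$ on $[M_0,M_1]$
and $H''=0$ elsewhere. For every $I$, weak or not, let
$\Delta_I=\int H(f_I)-\int H(f_I^+)$. Since $\Phi_\xi$ preserves area,
\[
\Delta_I=\int dy\,\left\langle
{\cal B}\left(f_I(\Phi_\xi^{-1}y),f_I^+(y)\right)\right\rangle_\xi,
\qquad{\cal B}(f,f')=\int_{f'}^f(f-v)H''(v)\,dv\ge0.
\]
The sum of the $\Delta_I$ telescopes, and $0\le H(v)\le v\ln(M_1/M_0)$. This
gives the second inequality in (\ref{spread}). Thanks to the truncation, it
does not depend on the initial separation.

Let $g(f)=\max(\sqrt f-\sqrt{M_0},0)$. For $f'\le M_1/4$ we have
${\cal B}(f,f')\ge[g(f)-g(f')]^2/3$. Indeed, raising to $M_0$ an argument
smaller than $M_0$ leaves $g$ unchanged and does not increase ${\cal B}$. On
$[M_0,M_1]$ one has ${\cal B}=f\ln(f/f')-f+f'\ge(\sqrt f-\sqrt{f'})^2$. For
$f>M_1$, the range $M_1/4\le v\le M_1/2$ alone contributes more than $f/3$.
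With $g_1=g(f_I)$ and $g_2=g(f_I^+\circ\Phi_0)$, we conclude that for weak $I$
\[
\int_{\Phi_0^{-1}U}dy\int_{|x-y|\le\ell_0}dx\,|g_1(x)-g_2(y)|^2
\le CZ_I^2\Delta_I.
\]
For a shift $|e|\le\ell_0/2$, compare both $g_1(x)$ and $g_1(x+e)$ with
$g_2(y)$, and average over $|y-x|\le\ell_0/2$. This gives
\[
\int dx\,|g_1(x+e)-g_1(x)|^2\le C\rho^{-2}\Delta_I,
\]
where $x$ and $x+e$ are restricted to $U'=\{\rho/2\le|x|\le0.45\}$.

Now let $x\in G$, $|e|\le\ell$ and $x\cdot e\ge0$. The segment from $x$ to
$x+e$ lies in $U'$. Dividing it into at most $C\ell/(Z_I\rho)$ equal steps and
using the Cauchy--Schwarz inequality, we find
\[
\int_{x\in G,\ x\cdot e\ge0}dx\,|g_1(x+e)-g_1(x)|^2
\le C\rho^{-4}(\ell/Z_I)^2\Delta_I.
\]
Finally, $f_I(x)\le2M_0+4g_1(x+e)^2+4|g_1(x+e)-g_1(x)|^2$. Average this over
the half disc of admissible $e$, integrate over $G$, and use $\int g_1^2\le1$.
The result is (\ref{spread}).

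We next combine the shells to obtain an escape estimate. Condition on all the
variables of the flow except those of the intervals strictly contained in
$J_0$. \emph{For each $\epsilon>0$ there is $\kappa_0\in(0,1)$ with the
following property. If $Y_m\le Z_m=\kappa\le\kappa_0$ on $J_0$ and $N$ is large
enough, then $R(\tau_m)\le r_m$, and}
\begin{equation}
\Prob[{\bf R}(\tau_m)\notin E]\ge\frac1{2C_W}\qquad\mbox{whenever}\qquad
|E|^{1/2}\le r_m\,\kappa^{3/\omega+\epsilon}.
\label{escape}
\end{equation}
The set $E$ may depend on the conditioned variables.

For the proof, rescale and relabel the shells so that $m=0$ and
$Z_k=\kappa z_1\cdots z_k$. Let $n$ be the largest integer with
$\kappa^22^{\omega n}\le1$, so that $r_n$ is comparable to $\kappa^{3/\omega}$.
Put
\[
\bar k=\max(k,n),\qquad\mu_k=2^{-\omega(\bar k-k)/2},\qquad
\beta=\min\left\{\frac\omega2-\phi'(2),\,-\phi'(0),\,1+2\phi'(0)\right\}>0.
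\]
Fix $0<\gamma<\beta\omega/16$ and let $\delta=\beta\gamma/40$. Below, $o(1)$
refers to $n\to\infty$ and is uniform in $N>2n$. With
$k_0=\lfloor\omega n/8\rfloor$, the bound (\ref{speed}) gives
$|{\bf v}|/r\le C4^{k_0}\kappa=o(1)$ in the annulus $k_0+1$. The pair therefore
stays in the disc $r\le r_{k_0+1}$ up to time $1$.

Diffusion is produced by the times at which $Z_n^2$ is large. We select them
with the random measure
\[
\nu(dt)=\prod_{j=1}^n\frac{z_j(t)^2}{\langle z^2\rangle}\,dt
\quad\mbox{on }[0,1),
\]
whose total mass is $W_n$. The joint law $\nu(dt)\,d\Prob$ is the Peyri\`ere
measure \cite{KP}. Under it the variables $\log_2z_j(t)$ are independent, with
mean $\phi'(2)$ for $j\le n$ and $\phi'(0)$ for $j>n$. The mean of $\log_2Y_k$
does not exceed that of $\log_2Z_k$. For $I$ of level $k$,
\[
\nu(I)=\frac{Z_I^2\,W_I}{\kappa^22^{\omega k}}\quad(k\le n),\qquad
\nu(I)=\frac{Z_n^2\,2^{n-k}}{\kappa^22^{\omega n}}\quad(k>n),
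\]
where $W_I$ is a copy of $W_{n-k}$. For the interval containing $t$, its
Peyri\`ere mean is $\langle W_{n-k}^2\rangle\le C_W$.

Call $t$ \emph{good} if $\log_2Z_k(t)$ and $\log_2Y_k(t)$ lie within
$\delta\bar k$ of their Peyri\`ere means for all $k\ge1$, and if
$W_I\le2^{\delta n}$ for all the intervals of level at most $n$ containing $t$.
By Hoeffding's inequality \cite{DZ}, a sum of $k$ independent, uniformly
bounded variables deviates from its mean by more than $x$ with probability at
most $2e^{-cx^2/k}$. Together with Markov's inequality, this gives
$\langle\nu(\mbox{not good})\rangle=o(1)$. If $I$ has level $k$ and contains a
good time, then
\begin{equation}
Z_I+Y_I\le2\mu_k\,2^{-\beta k+\delta\bar k},\qquad
\frac{\nu(I)}{Z_I^2}\le C\mu_k^{-2}\,2^{-\beta(\bar k-n)+4\delta\bar k}.
\label{good}
\end{equation}

Let $n'=\lfloor(1+\gamma)n\rfloor$. We apply (\ref{spread}) to each level
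$k_0\le k\le N$, with
\[
L_k=\lceil\delta\bar k\rceil,\qquad
\ell_k=r_k\mu_k2^{-\gamma n}\quad(k\le n'),\qquad
\ell_k=r_k/20\quad(k>n').
\]
For large $n$, (\ref{good}) shows that every interval of these levels
containing a good time is weak. Suppose $|E|\le r_n^22^{-6\gamma n}$ and fix a
good $t$. If ${\bf R}(1)\in E$, one of the following events occurs:
\begin{enumerate}
\item[(i)] $r_{k+L_k}<R(t)\le r_{k+1}$ and ${\bf R}(1)\in E$, for some
$k_0\le k\le n'$;
\item[(ii)] $r_{k+L_k}<R(t)\le r_{k+L_k-2}$, for some $n'<k\le N$;
\item[(iii)] $R(t)\le r_{N+L_N}$.
\end{enumerate}
By area preservation, (iii) has probability at most $8^{-L_N}$ for any
realization of the flow. For given $k$, the event (i) or (ii) has the form
${\bf R}(t_I)\in G$, where $I$ is the interval of level $k$ containing $t$. The
set $G$ depends only on the flow after $t_I$, and hence not on the earlier
$\xi$ of level $k$. It lies in the region allowed in (\ref{spread}), because
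$I$ is weak. Its area is at most $|E|$ in case (i), and at most
$C8^{-L_k}r_k^2$ in case (ii).

Since $\ell_k\ge r_n2^{-5\gamma n/2}$ for $k\le n'$, the area terms of
(\ref{spread}) add up to at most
$Cn2^{-\gamma n}+C\sum_{k>n'}8^{-\delta k}=o(1)$. We integrate the entropy
terms over the good times with the weight $\nu$. Using (\ref{good}) and
$Z_{\min}\ge\kappa2^{-k}$, level $k$ contributes at most
\[
C\bar k\,2^{10\delta\bar k-\beta(\bar k-n)}
\left(\frac{\ell_k}{r_k\mu_k}\right)^2\le
\begin{cases}
Cn\,2^{-\gamma n}, & k\le n',\\
Ck\,2^{-\beta\gamma k/4},\quad & k>n'.
\end{cases}
\]
These contributions also sum to $o(1)$. We have shown that
\[
\nu(\mbox{good})\;\Prob[{\bf R}(1)\in E\,|\,\mbox{multipliers}]
\le(1+W_n)\,o(1).
\]
Averaging gives $\langle W_n{\bf 1}_{\{{\bf R}(1)\notin E\}}\rangle\ge1-o(1)$.
The Cauchy--Schwarz inequality and (\ref{W}) now yield (\ref{escape}), provided
that $\gamma$ was chosen small enough in terms of $\epsilon$.

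We can now prove (\ref{L}) whenever $s\le s_*$. This covers the first two
branches of flow I and the whole of flow II. Cram\'er's theorem \cite{DZ}
states that, for any real $s$ and any open interval ${\cal V}$ containing
$\phi'(s)$,
\begin{equation}
\Prob[m^{-1}\log_2Z_m\in{\cal V}]\ge2^{-m[s\phi'(s)-\phi(s)]-o(m)}.
\label{cramer}
\end{equation}
Let $u=-\phi'(s)\ge0$ and $\tau_m\le t<2\tau_m$. Consider the event that
$2^{-(u+2\epsilon)m}<Z_m<2^{-(u+\epsilon)m}$ and $Y_m\le Z_m$ on $J_0$. The
condition on $Y_m$ is automatic in flow II. In flow I its conditional
probability tends to one, because $u+2\epsilon<-\phi'(0)$ for small $\epsilon$.
By (\ref{cramer}), applied at an order $s-O(\epsilon)$, the event has
probability at least $t^{-su-\phi(s)+C\epsilon}$.

On this event, apply (\ref{escape}) to the set $E$ of points which the flow
carries, between times $\tau_m$ and $t$, into the disc
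$r\le r_mZ_m^{3/\omega+\epsilon}/2$. The set $E$ has the same area as the disc,
and it depends only on the conditioned variables. We obtain (\ref{L}) with
$\chi=3/2+3u/\omega$. Indeed $\alpha_p-p\chi=-su-\phi(s)$, both when
$s=3p/\omega$ and when $s=s_*$, where $u=0$.

It remains to treat flow I for $s>s_*$. Here the pair must find the outgoing
streamline of a frozen eddy. Unless stated otherwise, the variables are now
evaluated at time $0$. Put $u=\phi'(s)>0$, and let $n$ be the largest integer
with $t\le2^{-n(1+u+2\epsilon)}$. Condition on values of $z_1,\dots,z_n$ such
that $|n^{-1}\log_2Z_n-u|<\epsilon$. Then
\begin{equation}
c\,2^{-3\epsilon n}\le tZ_n/\tau_n\le2^{-\epsilon n}.
\label{window}
\end{equation}
We shall show that $R(t)\ge r_n2^{-C\epsilon n}$ with conditional probability
at least $c$. Since $\alpha_p=s$ and $3p/2=s+\phi(s)$, this and (\ref{cramer})
give (\ref{L}) with $\chi=3/(2+2u)$.

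Take $\kappa_0$ from the escape estimate with $\epsilon=1$. Let $m$ be the
first level after $n$ with $Z_m\le\kappa_0$. Then $Z_m>\kappa_0/2$ and
$m-n\ge(u-\epsilon)n$. Set $\lambda=-\phi'(0)/2$ and $l=m-K$, where $K$ is a
large constant. For large $n$, with probability at least $1/2$,
\begin{equation}
m\le Cn,\qquad Y_k\le2^{-\lambda n}\quad(n\le k\le m),\qquad
Z_k\ge\kappa_02^{\lambda(m-k)}\quad(n\le k\le l).
\label{path}
\end{equation}
The first two properties follow from Hoeffding's inequality. Suppose the third
fails with $m-k=j$, and consider the first level from $n$ on at which
$Z<\kappa_02^{\lambda j}$. The product of the next $j-1$ multipliers must then
exceed $2^{-\lambda j}$. This has probability at most $Ce^{-cj}$, and the sum
over $j\ge K$ is small.

Fix multipliers satisfying (\ref{path}). Let $\psi_0$, $A_0$ and $B_0$ be the
contributions of the shells $k\le l$ at time $0$. In the annulus $k$, the
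quantity $A_0\tau_k/Z_k$ is a function of $r/r_k$ with Lipschitz constant $C$.
At each point it has a bounded density in the complex plane, because of
$\xi_{k-1}$. A union bound over a grid of spacing $x$ shows that its modulus
falls below $x$ somewhere in the annulus with probability at most $Cx$. Hence,
with probability at least $1/2$,
\begin{equation}
|A_0|\ge\frac{c}{(1+l-k)^2}\,\frac{Z_k}{\tau_k}
\quad\mbox{in the annulus }k,\qquad n\le k\le l,
\label{strain}
\end{equation}
where $c$ does not depend on $K$. For large $n$, (\ref{path}) also gives
$|B_0|\le|A_0|/10$ in these annuli.

In the disc $r\le r_l/2$ the field $\psi_0$ is thus a linear saddle, with
stretching rate at least $c2^{\lambda K}/\tau_l$. Let $E$ be the set of points
of the disc $r\le r_m$ that lie within a distance $wr_m$ of the stable line.
The constant $w$ depends only on $\kappa_0$ and is chosen so that
(\ref{escape}) applies. Under the linear flow, any other point of that disc
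moves exponentially away from the stable line. It never enters $r<wr_m$. For
large $K$ it crosses the circle $r=0.4r_l$ outwards within a time
$CK2^{-\lambda K}\tau_l\le\tau_l/4$.

This motion can be disturbed only by the intervals which meet $[\tau_m,\tau_l)$
and have a level $k>l$ with $r_k>wr_m/2$. Their number and their $Z_I$ are
bounded independently of $n$, and their $Y_I$ tend to zero as $n\to\infty$. We
require $|\xi_I|$ to be below a small constant on all of them. This has
probability at least $c$, and it involves no interval strictly contained in
$[0,\tau_m)$. Since $Z_l\le2^K$, Gronwall's inequality makes the true
trajectory as close to the linear one as we wish, in units of $r_l$. By
(\ref{escape}), with probability at least $c$ there is then a time
$t_1\le\tau_l/2$ at which the pair is inside the annulus $l$, moves outwards,
and has
\[
|\psi_0|\le Cr_m^2Z_l/\tau_l=C8^{-K}\,4^{-l}Z_l,
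\]
with $C$ independent of $K$.

Because $z<2$, we have $4^{-k}Z_k\ge2^{l-k}4^{-l}Z_l$ for $k\le l$. For large
$K$, (\ref{strain}) shows that the above value of $|\psi_0|$ is less than
$r^2|A_0(r)|/20$ throughout $r_{l+1}\le r\le r_n$. As long as the shells acting
on the pair have not been renewed, $\psi_0$ is conserved, and therefore
$|{\rm Re}(A_0e^{2i\theta})|\le|A_0|/5$. The radial velocity cannot change sign
and is at least $r|A_0|/2$. Now $\tau_k/Z_k$ decreases by at least a factor
$2z_-$ per level, so the pair reaches $r_k$ no later than
\begin{equation}
\frac{\tau_l}2+C(1+l-k)^2\frac{\tau_k}{Z_k}.
\label{arrival}
\end{equation}
For large $K$ this is less than $\tau_k$, by (\ref{path}). By induction from
$k=l$ down to $k=n$, the pair leaves each shell before that shell is renewed.
Hence (\ref{arrival}) holds for all these levels.

Using $Z_l\le2^K$ and $l\le Cn$, the time (\ref{arrival}) is at most
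$Cn^2(2z_-)^{n-k}\tau_n/Z_n$. By (\ref{window}) this is less than $t$ for
$k=n+\lceil C\epsilon n\rceil$, a level which is below $l$ when $\epsilon$ is
small. The separation keeps increasing until it reaches $r_n$. By (\ref{speed})
and (\ref{window}), that happens only after time $t$. Thus
$R(t)\ge r_n2^{-C\epsilon n}$, which completes the proof of (\ref{L}) and of
(\ref{main}).

We note two consequences. First, the exponents of flow I do not depend on $a$
and $b$. It was suggested in \cite{BCCV} that Lagrangian intermittency might
disappear when the Lagrangian and Eulerian times are very different. In this
flow, no fixed ratio of lifetime to turnover time removes it at small scales.
Second, the failure of (\ref{MF}) concerns the bulk of the pairs. Taking $p$
small in (\ref{U}) shows, for the example above, that $R(t)<t^{1.9}$ with
probability tending to one, while (\ref{MF}) puts the typical separation at
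$t^{1.73}$.

In summary, we have obtained all the positive-order dispersion exponents of two
intermittent incompressible flows, and have found exactly where the
multifractal law holds in each. The flows have the same Eulerian exponents, so
by (\ref{two}) these exponents do not determine relative dispersion, and
$\zeta_3=1$ alone does not protect Richardson's law. The results concern two
dimensional kinematic flows with prescribed lifetimes, and we make no claim
about Navier--Stokes turbulence. We have treated the total exit time $T(r)$,
but not the individual doubling times or the Lagrangian structure functions of
\cite{BCCV}. Moments of order well below one are where the time dependence of
weak eddies shows most clearly, and they would be a natural target for
simulations and experiments.

\end{document}
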